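\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\eps}{\varepsilon_N}

\title[Far-field universality for multiple-pole solitons]{Far-field universality for multiple-pole solitons \\ of the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A soliton of the focusing nonlinear Schr\"odinger equation with one conjugate pair of poles of order $N$ depends on $N$ complex norming constants. Its large-$N$ far field is known for the one-parameter family obtained by repeating a single Darboux transformation. We allow arbitrary norming constants. We prove that a sequence of solitons has asymptotically the same far-field mass density as that family if and only if its mass at time zero concentrates within a distance $o(N)$ of the origin. Every such sequence tends to zero in mean square in the two decay regions. In the non-oscillatory region it converges locally in mean square, up to a phase, to the known modulated plane wave. These results persist when the zero background is replaced by a Schwartz-class solution. We also find the sharp amount by which the Darboux vectors may vary while preserving exponential decay in the zero region.
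\end{abstract}

\maketitle

\section{Introduction}

The focusing cubic nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\psi_t+\frac12\psi_{xx}+|\psi|^2\psi=0,\quad x,t\in\mathbb{R},
\end{equation}
has reflectionless solutions whose transmission coefficient has a single pole of any order $N$ in the upper half-plane \cite{ZS}. For large $N$ these \emph{multiple-pole solitons} can form coherent wave patterns on space-time regions of diameter proportional to $N$. Such patterns contain plane waves, whose modulational instability can amplify a perturbation by a factor exponential in $N$. It is therefore not clear whether the patterns belong only to specially tuned solutions.

The large-order analysis was begun by Bilman and Buckingham \cite{BB}, who applied one fixed Darboux transformation repeatedly to the zero solution. They proved exponential decay in an explicit zero region of the \emph{far field}, where $x$ and $t$ are of order $N$. They also described the \emph{near field} around the central peak in terms of the Painlev\'e-III hierarchy. Bilman, Buckingham, and Wang \cite{BBW} computed the far field of the same solitons in the three remaining regions. Bilman and Miller \cite{BMfar} extended part of that description to a family of solutions with continuously varying order. The near-field limit has since been obtained on general backgrounds \cite{BMbroad} and for solitons of maximal amplitude with random eigenvalues \cite{GMM}. To our knowledge, the published far-field results for these solitons all require identical Darboux transformations. This leaves one free complex parameter out of $N$.

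Here we remove that restriction and determine exactly which multiple-pole solitons share the far field found in \cite{BB,BBW}. The criterion is that the initial mass be concentrated on the far-field scale. Nothing is assumed about the phase, smoothness, or fine structure of the initial data. Steepest descent is not directly available in this generality. We instead compare determinants, and then use a sum-of-squares identity to turn weak convergence into strong convergence.

\subsection{Zero-region results}
By the scaling and Galilean symmetries of \eqref{nls} we may place the pole at $\lambda=i$. As in \cite{BB} we take $N=2n$ even, and we write
\[
z:=\frac{\lambda-i}{\lambda+i},\qquad \theta:=\lambda x+\lambda^2t,\qquad \chi:=\frac xn,\qquad\tau:=\frac tn.
\]
A \emph{chain} is a list of unit vectors $\bc_j=(c_{j1},c_{j2})^\tr\in\mathbb{C}^2$, $1\le j\le N$, with $c_{11}c_{12}\ne0$ and $\bc_j^\dagger\bc_{j+1}\neq0$. Set
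\begin{equation}\label{W0}
\bB_j:=\mathbb{I}+(z-1)\bc_j\bc_j^\dagger,\qquad \bW_0:=\bB_N\cdots\bB_1 .
\end{equation}

\begin{rhp}\label{rhp}
Given a chain and $(x,t)\in\mathbb{R}^2$, seek a $2\times2$ matrix $\mathbf{M}(\lambda;x,t)$ satisfying the following conditions.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf{M}$ is analytic off the circle $|\lambda|=2$ and continuous up to it from both sides.
\item[]\textbf{Jump condition:} With the circle oriented clockwise, $\mathbf{M}_+=\mathbf{M}_-e^{-i\theta\sigma_3}\bW_0e^{i\theta\sigma_3}$.
\item[]\textbf{Normalization:} $\mathbf{M}\to\mathbb{I}$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

Define $\psi^{[N]}(x,t):=2i\lim_{\lambda\to\infty}\lambda M_{12}$. We show in \S\ref{sec-chain} that these functions are the solitons with a pole of order $N$ at $i$ and arbitrary norming constants. Each has mass $\int|\psi^{[N]}|^2dx=4N$. One Darboux transformation of \cite{BB} corresponds to two consecutive equal vectors, and the solitons of \cite{BB,BBW} come from constant chains. We write $\psi_\circ^{[N]}$ for the \emph{fundamental soliton}, which has $\bc_j=(1,1)^\tr/\sqrt2$ for all $j$. The variation of a chain is measured by
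\[
\mathcal{E}:=\sum_{j=1}^{N-1}(N-j)\log\frac{1}{|\bc_j^\dagger\bc_{j+1}|^2}\ \ge0 .
\]

Let $\mathcal{Z}=\mathcal{Z}_+\cup(-\mathcal{Z}_+)$ be the zero region of \cite{BB}. We use two facts from \cite[\S3]{BB}. The open set $\mathcal{Z}_+$ contains the ray $\{\chi>2,\ \tau=0\}$. For each $(\chi,\tau)\in\mathcal{Z}_+$ there is a simple loop around $i$ in the upper half-plane on which
\begin{equation}\label{loop}
\Re\varphi<0,\qquad \varphi:=i(\lambda\chi+\lambda^2\tau)-\log z .
\end{equation}

\begin{theorem}\label{thm-zero}
Consider one chain for each $N$, with $\bc_1$ independent of $N$.
\begin{enumerate}
\item[(a)] If $\mathcal{E}=o(N)$, then on each compact subset of $\mathcal{Z}$ we have $\psi^{[N]}(n\chi,n\tau)=\mathcal{O}(e^{-dN})$ uniformly, for some $d>0$.
\item[(b)] For every $\delta>0$ there is such a sequence of chains with $\mathcal{E}\le\delta N$ for which $\psi^{[N]}(n\chi,n\tau)$ does not tend to zero uniformly on compact subsets of $\mathcal{Z}$.
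\end{enumerate}
\end{theorem}

The case $\mathcal{E}=0$ is \cite[Theorem 1]{BB}.

\subsection{Far-field results}
The quantity $\mathcal{E}$ is tied to the initial mass distribution by an exact identity.

\begin{theorem}\label{thm-moment}
For every chain,
\begin{equation}\label{moment}
\mathfrak{m}:=\int_\mathbb{R}|x|\,|\psi^{[N]}(x,0)|^2dx=2\mathcal{E}+N\log\frac1{|c_{11}c_{12}|^2}\ \ge\ N\log4 .
\end{equation}
Equality holds only for unimodular constant multiples of $\psi^{[N]}_\circ$. Moreover, for all $t\in\mathbb{R}$ and $\Xi\in C^2_c(\mathbb{R})$,
\begin{equation}\label{global}
\left|\int_\mathbb{R}\Xi(x)\left(|\psi^{[N]}(x,t)|^2-|\psi_\circ^{[N]}(x,t)|^2\right)dx\right|\le\frac{\mathfrak{m}}2\|\Xi''\|_{L^1}.
\end{equation}
\end{theorem}

We next recall the far field of the fundamental soliton. Apart from boundary curves, the complement of $\mathcal{Z}$ consists of an algebraic-decay region $\mathcal{A}$, a non-oscillatory region $\mathcal{N}$, and an oscillatory region \cite[\S1.1]{BBW}. We take $\mathcal{A}$ and $\mathcal{N}$ to be open, with the coordinate axes removed. Uniformly on compact subsets,
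\begin{equation}\label{known}
\psi_\circ^{[N]}(n\chi,n\tau)=\begin{cases}\mathcal{O}(n^{-1/2}),&(\chi,\tau)\in\mathcal{A},\\ \rho\, e^{i(n\Theta+\Theta_0)}+\mathcal{O}(n^{-1/2}),&(\chi,\tau)\in\mathcal{N}.\end{cases}
\end{equation}
Here $\rho>0$, $\Theta$, and $\Theta_0$ are smooth real functions of $(\chi,\tau)$ that do not depend on $n$. See \cite[Theorems 2 and 3]{BBW}, and \cite{BMfar} for the locally uniform version. Those papers work in the first quadrant, which suffices because $\psi_\circ^{[N]}(-x,t)=\psi_\circ^{[N]}(x,t)=\psi_\circ^{[N]}(x,-t)^*$. The local wavenumber in $\mathcal{N}$ is $k:=\Theta_\chi$.

We call a sequence $\psi^{[N]}$ \emph{concentrating} if
\[
\lim_{N\to\infty}\frac1N\int_{|x|>\delta N}|\psi^{[N]}(x,0)|^2dx=0\quad\text{for every }\delta>0 .
\]
Since the mass is $4N$, this is equivalent to $\eps\to0$, where
\[
\eps:=\frac1N+\frac1{N^2}\int_\mathbb{R}\min(|x|,N)\,|\psi^{[N]}(x,0)|^2dx .
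\]
The following is our main result.

\begin{theorem}\label{thm-main}
For each $N$, let $\psi^{[N]}$ be generated by an arbitrary chain. The estimates below hold for all large $N$, with constants $C$ independent of $N$ and of the chains.
\begin{enumerate}
\item[(a)] The difference $|\psi^{[N]}(n\chi,n\tau)|^2-|\psi_\circ^{[N]}(n\chi,n\tau)|^2$ tends to zero in the sense of distributions on the $\chi\tau$-plane if and only if the sequence is concentrating. For each $\Xi\in C_c^2(\mathbb{R}^2)$,
\begin{equation}\label{weak}
\sup_\tau\left|\int_\mathbb{R}\Xi(\chi,\tau)\left(|\psi^{[N]}(n\chi,n\tau)|^2-|\psi_\circ^{[N]}(n\chi,n\tau)|^2\right)d\chi\right|\le C\eps .
\end{equation}
\item[(b)] For each compact $K\subset\mathcal{Z}\cup\mathcal{A}$,
\[
\iint_K|\psi^{[N]}(n\chi,n\tau)|^2d\chi\,d\tau\le C\eps .
\]
\item[(c)] For each compact $K\subset\mathcal{N}$ and each $L>0$,
\begin{gather}
\iint_K\left(|\psi^{[N]}(n\chi,n\tau)|-\rho(\chi,\tau)\right)^2d\chi\,d\tau\le C\eps^{1/2},\label{modulus}\\
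\iint_K\min_{\vartheta\in\mathbb{R}}\int_{-L}^L\left|\psi^{[N]}(n\chi+y,n\tau)-\rho(\chi,\tau)e^{i(k(\chi,\tau)y+\vartheta)}\right|^2dy\,d\chi\,d\tau\le C\eps^{1/2}.\label{plane}
\end{gather}
\end{enumerate}
\end{theorem}

By \eqref{moment}, a sequence is concentrating whenever $\mathcal{E}=o(N^2)$ and $\log|c_{11}c_{12}|=o(N)$. For example, take $\bc_j=\bc(\frac{j-1}N)$ for any continuous path of unit vectors starting off the coordinate axes. If the path is H\"older continuous with exponent greater than $\frac12$, then Theorem \ref{thm-zero}(a) also applies. These solitons need not have the central peak found in \cite{BB}. Indeed $\psi^{[N]}(0,0)=4\sum_jc_{j1}c_{j2}^*$, which vanishes for the path $\bc(s)=(1,e^{2\pi is})^\tr/\sqrt2$.

Our last result is a far-field counterpart of the background independence proved for the near field in \cite{BMbroad}.

\begin{theorem}\label{thm-background}
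Let $\psi^{[0]}$ be a solution of \eqref{nls} with Schwartz initial data for which $i$ is not an eigenvalue. Let $\widetilde\psi^{[N]}$ be obtained from it by Darboux transformations that insert a pole of order $N$ at $i$ with arbitrary norming constants (see \S\ref{sec-background}). Then Theorem \ref{thm-main} holds for $\widetilde\psi^{[N]}$, with $\eps$ computed from $\widetilde\psi^{[N]}$ and constants depending on $\psi^{[0]}$.
\end{theorem}

\begin{rmk}
The examples in Theorem \ref{thm-zero}(b) are concentrating, so the mean-square convergence in Theorem \ref{thm-main}(b) cannot be replaced by uniform convergence. In the oscillatory region we prove only the weak statement \eqref{weak}. We do not know whether every concentrating sequence is locally close there to the genus-one wave of \cite{BBW}.
\end{rmk}

\subsection{Outline and notation}
In \S\ref{sec-chain} we express the solitons through a determinant built from triangular Toeplitz matrices. Theorem \ref{thm-zero} is proved in \S\ref{sec-zero}. In \S\ref{sec-mass} we compare determinants and prove Theorems \ref{thm-moment} and \ref{thm-main}(a,b). Theorem \ref{thm-main}(c) is proved in \S\ref{sec-plane}, and Theorem \ref{thm-background} in \S\ref{sec-background}.

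Several ingredients have known antecedents. Determinant formulas for $|\psi|^2$ are classical \cite{ZS,ADM}. The product formula \eqref{product} is a version of an identity of Pickrell \cite[Theorem 2.2]{Pickrell}. Obtaining weak limits from the logarithm of a soliton determinant is the idea of Lax and Levermore \cite{LL}. The passage to mean-square convergence in \S\ref{sec-plane} is analogous to Simon's theorem that regular Jacobi matrices converge in the Ces\`aro sense \cite{Simon}, although our spectral problem is not self-adjoint and the time evolution is needed as well.

\medskip
\noindent{\bf Notation.}
We write $a^*$ for the complex conjugate and $\dagger$ for the adjoint, and $\sigma_1,\sigma_3$ are Pauli matrices. Functions of $\lambda$ are also regarded as functions of $z$. A \emph{germ} $h$ is a function analytic near $z=0$, and $h(0)$ is its value there. Evaluation at $\zeta$ always means $\lambda=\zeta$. We usually omit the superscript $[N]$, and the subscript $\circ$ marks objects belonging to the fundamental soliton.

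On the Hardy space $H^2$ of the unit $z$-disk, $M_h$ is multiplication by $h$, and $P$ is the projection onto polynomials of degree less than $N$. For a germ $h$, $T(h)$ is the $N\times N$ lower-triangular Toeplitz matrix of multiplication by $h$ modulo $z^N$. Thus $T(gh)=T(g)T(h)$ and $\det T(h)=h(0)^N$. If $h$ is analytic for $|z|\le r$ with $r\le1$, conjugation by $\operatorname{diag}(1,r,\dots,r^{N-1})$ gives
\begin{equation}\label{Tnorm}
\|T(h)\|\le r^{-N}\max_{|z|=r}|h| .
\end{equation}

\section{The Darboux chain and its determinant}\label{sec-chain}

\subsection{Chains and norming constants}
Let $\bu=(u_1,u_2)^\tr$ be a vector germ with $\bu(0)\neq0$. Starting from $\bu^{(1)}:=\bu$, run the Schur-type recursion
\[
\bc_j:=\frac{\bu^{(j)}(0)}{|\bu^{(j)}(0)|},\qquad \bu^{(j+1)}:=z^{-1}\bB_j\bu^{(j)},
\]
with $\bB_j$ as in \eqref{W0}. Each $\bu^{(j+1)}$ is a germ and $\bc_j^\dagger\bu^{(j+1)}=\bc_j^\dagger\bu^{(j)}$. Hence
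\begin{equation}\label{length}
|\bc_j^\dagger\bc_{j+1}|\,|\bu^{(j+1)}(0)|=|\bu^{(j)}(0)|\ne0 .
\end{equation}
The matrix polynomial $\bW=\bW[\bu]:=\bB_N\cdots\bB_1$ is unitary for $|z|=1$, contractive for $|z|<1$, and satisfies
\begin{equation}\label{Wprops}
\bW|_{z=1}=\mathbb{I},\qquad\det\bW=z^N,\qquad\bW\bu=\mathcal{O}(z^N).
\end{equation}
It depends smoothly on the first $N$ Taylor coefficients of $\bu$, and it is unchanged if $\bu$ is multiplied by a nonvanishing scalar germ. Define
\[
\Gamma:=T(u_1)T(u_1)^\dagger+T(u_2)T(u_2)^\dagger,\qquad F[\bu]:=\log\det\Gamma .
\]
When $\bu=(1,g)^\tr$ we write $\bW[g]$ and $F[g]$. If $g(0)\neq0$, then
\begin{equation}\label{inverse}
\bW[1/g]=\sigma_1\bW[g]\sigma_1,\qquad F[1/g]=F[g]-2N\log|g(0)| .
\end{equation}

\begin{lemma}\label{lem-chain}
The matrices $\bW_0$ generated by chains are exactly the matrices $\bW[f]$ for germs $f$ with $f(0)\ne0$. In this correspondence $f(0)=c_{12}/c_{11}$ and
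\begin{equation}\label{product}
F[f]=\mathcal{E}+N\log(1+|f(0)|^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{length}, every such $f$ produces a chain. Conversely, given a chain, set $\bu^{(N)}=\bc_N$ and $\bu^{(j)}=z\bB_j^{-1}\bu^{(j+1)}$. Then $\bu^{(j)}(0)=\bc_j\bc_j^\dagger\bu^{(j+1)}(0)$ is a nonzero multiple of $\bc_j$, and we take $f=u_2^{(1)}/u_1^{(1)}$.

To prove \eqref{product}, write $F_N$ for $F$. This quantity is unchanged when $\bu$ is multiplied by a constant unitary matrix. We may therefore compute in a basis in which $\bu=h\,(1,zv)^\tr$ and $\bu^{(2)}=h\,(1,v)^\tr$. Since $F_N[zv]=F_{N-1}[v]$, we obtain $F_N[\bu]=\log|\bu(0)|^2+F_{N-1}[\bu^{(2)}]$. Thus $F_N[\bu]=\sum_{j=1}^N\log|\bu^{(j)}(0)|^2$, and \eqref{length} gives \eqref{product}.
\end{proof}

Fix a chain and its germ $f$; the fundamental soliton has $f=1$. From now on
\[
g:=fe^{2i\theta},\qquad G:=T(g),\qquad \bW=(\bw_1,\bw_2):=\bW[g],\qquad F(x,t):=F[g].
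\]
Both $\bW e^{-i\theta\sigma_3}$ and $\bW_0$ annihilate $(1,f)^\tr$ modulo $z^N$ and have determinant $z^N$. Each therefore has the form
\begin{equation}\label{factor}
\mathbf{A}\begin{pmatrix}z^N&0\\-f&1\end{pmatrix}
\end{equation}
with $\mathbf{A}$ analytic and unimodular near $z=0$. Consequently $\mathbf{U}:=\bW e^{-i\theta\sigma_3}\bW_0^{-1}$ is analytic at $\lambda=i$. It is unimodular, and unitary for real $\lambda$, so by reflection it is entire. Riemann-Hilbert Problem \ref{rhp} is thus solved by $\bW$ outside the circle and $\mathbf{U}e^{i\theta\sigma_3}$ inside. Uniqueness follows from Liouville's theorem.

By the standard dressing argument, $\psi$ solves \eqref{nls} and the columns of $\bW e^{-i\theta\sigma_3}$ solve the Lax pair
\begin{equation}\label{lax}
\boldsymbol\phi_x=\begin{pmatrix}-i\lambda&\psi\\-\psi^*&i\lambda\end{pmatrix}\boldsymbol\phi,\qquad
\boldsymbol\phi_t=\begin{pmatrix}-i\lambda^2+\frac i2|\psi|^2&\lambda\psi+\frac i2\psi_x\\-\lambda\psi^*+\frac i2\psi_x^*&i\lambda^2-\frac i2|\psi|^2\end{pmatrix}\boldsymbol\phi .
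\end{equation}
As $x\to\pm\infty$ we have $G^{\pm1}\to0$, so $\bW$ tends to $\operatorname{diag}(z^N,1)$ and $\operatorname{diag}(1,z^N)$, respectively. Hence $\bw_1e^{-i\theta}$ and $\bw_2e^{i\theta}$ are the Jost solutions, and their Wronskian is $z^N$. By \eqref{Wprops}, the first equals $-f$ times the second modulo $z^N$. The first $N$ Taylor coefficients of $-f$ are therefore the norming constants.

\subsection{The mass density}
For a general vector germ $\bu$, set
\[
\Pi_{jl}:=T(u_j)^\dagger\Gamma^{-1}T(u_l)P,\qquad j,l\in\{1,2\},
\]
regarded as operators on $H^2$. Let $\mathsf{e}:=1+z+\dots+z^{N-1}$.

\begin{lemma}\label{lem-proj}
The entries of $\bW[\bu]$ satisfy
\begin{equation}\label{proj}
\delta_{jl}I-\Pi_{jl}=\sum_{m=1}^2M_{W_{mj}}M_{W_{ml}}^\dagger,\qquad \langle\Pi_{jl}\mathsf{e},\mathsf{e}\rangle=\partial_zW_{lj}\big|_{z=1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be the space of rows $(h_1,h_2)\in H^2\oplus H^2$ with $h_1u_1+h_2u_2=\mathcal{O}(z^N)$. It is the kernel of the surjection $(T(u_1)P,\,T(u_2)P)$. Hence it has codimension $N$, and $(\Pi_{jl})$ is the orthogonal projection onto $\mathcal{M}^\perp$. Right multiplication by $\bW[\bu]$ is an isometry into $\mathcal{M}$. Its range has codimension $N$, one for each factor $\bB_j$, and so equals $\mathcal{M}$. This proves the first identity.

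For the kernels $\mathsf{k}_w=(1-w^*z)^{-1}$ we have $M_h^\dagger\mathsf{k}_w=h(w)^*\mathsf{k}_w$, and therefore
\[
\langle\Pi_{jl}P\mathsf{k}_w,P\mathsf{k}_v\rangle=\frac{\delta_{jl}-\sum_mW_{mj}(v)W_{ml}(w)^*}{1-vw^*},\qquad |v|,|w|<1.
\]
Letting $w\to1$ and then $v\to1$ gives the second identity.
\end{proof}

\begin{lemma}\label{lem-mass}
We have $F_{xx}=|\psi|^2$ and $\int|\psi|^2dx=4N$. Moreover,
\begin{gather}
F[g]=\int_x^\infty(y-x)|\psi(y,t)|^2dy,\qquad F[1/g]=\int_{-\infty}^x(x-y)|\psi(y,t)|^2dy,\label{Fint}\\
|\psi|\le4N\min\left(\|G\|,\|G^{-1}\|\right).\label{pointwise}
\end{gather}
\end{lemma}

\begin{proof}
Since $z=1-2i/\lambda+\mathcal{O}(\lambda^{-2})$, we have $\psi=4\,\partial_zW_{12}|_{z=1}=4\langle\Pi_{21}\mathsf{e},\mathsf{e}\rangle$. The matrix $G^\dagger(I+GG^\dagger)^{-1}$ has singular values $s/(1+s^2)$, where $s$ runs over those of $G$. As $\|\mathsf{e}\|^2=N$, this gives \eqref{pointwise}.

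From $2i\lambda=-2\frac{1+z}{1-z}$ we find $T(2i\lambda)+T(2i\lambda)^\dagger=-4\mathsf{e}\mathsf{e}^\dagger$. Hence $\Gamma_x=-4G\mathsf{e}\mathsf{e}^\dagger G^\dagger$ and
\[
F_x=-4\langle\Pi_{22}\mathsf{e},\mathsf{e}\rangle=-4\,\partial_zW_{22}\big|_{z=1}.
\]
By \eqref{lax}, $\partial_xW_{22}=-\psi^*W_{12}$, so $F_{xx}=|\psi|^2$. By \eqref{inverse}, $F[1/g]=F[g]+4Nx-2N\log|f(0)|$. The convex functions $F[g]$ and $F[1/g]$ tend to zero as $x\to+\infty$ and $x\to-\infty$, respectively. This yields \eqref{Fint} and the value of the mass.
\end{proof}

\subsection{Multiplication by a Blaschke factor}
Fix $\zeta\neq i$ in the upper half-plane and let $b:=(\lambda-\zeta)/(\lambda-\zeta^*)$. Let $T_j^b(h)$ be the $j\times j$ lower-triangular Toeplitz matrix formed from the expansion of $h$ in powers of $b$.

\begin{lemma}\label{lem-shift}
For $j\ge1$,
\begin{align*}
F[gb^j]-F[g]&=\log\det\sum_{m=1}^2T_j^b(W_{m2})T_j^b(W_{m2})^\dagger,\\
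F[gb^{-j}]-F[g]&=\log\det\sum_{m=1}^2T_j^b(W_{m1})T_j^b(W_{m1})^\dagger-j\log|\det\bW(\zeta)|^2 .
\end{align*}
In particular $F[gb]-F[g]=\log|\bw_2(\zeta)|^2$, and $j\mapsto F[gb^j]$ is convex on $\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto the $j$-dimensional space $\mathcal{K}:=H^2\ominus b^jH^2$. Then
\begin{equation}\label{defect}
T(b^j)T(b^j)^\dagger=I-PQP
\end{equation}
on the range of $P$. The identity $\det(I-XY)=\det(I-YX)$ gives
\[
F[gb^j]-F[g]=\log\det(I-\Gamma^{-1}GPQPG^\dagger)=\log\det\left(Q(I-\Pi_{22})|_{\mathcal{K}}\right).
\]
The space $\mathcal{K}$ is invariant under each $M_h^\dagger$. If $v$ is a unit vector in $H^2\ominus bH^2$, then $v,bv,\dots,b^{j-1}v$ is an orthonormal basis of $\mathcal{K}$ in which $QM_h|_\mathcal{K}$ has matrix $T^b_j(h)$. The first formula now follows from \eqref{proj}. The second follows by applying the first to $1/g$ and using \eqref{inverse} and $|b(0)|=|z(\zeta)|$.

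Adding the two formulas for $j=1$ gives
\[
F[gb]-2F[g]+F[gb^{-1}]=\log\frac{|\bw_1(\zeta)|^2|\bw_2(\zeta)|^2}{|\det\bW(\zeta)|^2}\ge0
\]
by Hadamard's inequality. The same holds with $gb^j$ in place of $g$.
\end{proof}

\section{Analysis in the zero region}\label{sec-zero}

Here and in \S\ref{sec-mass}, $s_1,\dots,s_N$ denote the singular values of $T(f)$.

\subsection{Exponential decay: Proof of Theorem \ref{thm-zero}(a)}
Put $V(s):=\log(1+s^2)-|c_{12}|^2\log s^2$. Its minimum $V_0$ is attained at $s=|f(0)|$, and $V_0\le V(1)=\log2$. By \eqref{product} and $\prod_js_j=|f(0)|^N$,
\[
\sum_{j=1}^N\left(V(s_j)-V_0\right)=\mathcal{E}.
\]
Thus $V(s_j)\le\mathcal{E}+\log2$ for each $j$. Since $V(s)\ge2\min(|c_{11}|^2,|c_{12}|^2)\,|\log s|$, the hypothesis gives $\|T(f)^{\pm1}\|\le e^{o(N)}$.

Let $(\chi,\tau)\in\mathcal{Z}_+$. On the loop in \eqref{loop} we have $|z|<1$ and $|e^{2i\theta}z^{-N}|=e^{N\Re\varphi}\le e^{-2dN}$ for some $d>0$. The same loop serves for a neighborhood of $(\chi,\tau)$. By Cauchy's formula the first $N$ Taylor coefficients of $e^{2i\theta}$ are $\mathcal{O}(e^{-2dN})$. Hence $\|G\|\le e^{-2dN+o(N)}$. In $-\mathcal{Z}_+$ the same bound holds for $G^{-1}=T(f)^{-1}T(e^{-2i\theta})$. Now apply \eqref{pointwise} and compactness. \qed

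\subsection{Sharpness: Proof of Theorem \ref{thm-zero}(b)}
For $0<r<1$ let $f:=(1+rz)/(z+r)$. Then $\bc_1$ does not depend on $N$. Since $1/f$ is a Blaschke factor, \eqref{defect} shows that $N-1$ of the $s_j$ equal $1$. The remaining one is $r^{-N}$. So \eqref{product} gives $\mathcal{E}\le N\log\frac2{1+r^2}$, which is at most $\delta N$ for $r$ close to $1$.

The pole of $f$ is at $\lambda=iy$ with $y:=\frac{1-r}{1+r}$. The function $\chi_0(y):=\frac1y\log\frac{1+y}{1-y}$ is increasing and exceeds $2$, so $(\chi_0(y),0)\in\mathcal{Z}$. Take $t=0$ and $x=n\chi_0(y)+X$ with $X$ bounded, and write
\[
g=\frac{\beta}{z+r}+\widehat g,\qquad\beta:=(1-r^2)e^{-2yx}=(1-r^2)r^Ne^{-2yX}.
\]
Then $\widehat g$ is analytic in the unit disk. Fix $r'\in(r,1)$ and put $y':=\frac{1-r'}{1+r'}<y$. On $|z|=r'$ we have $\widehat g=\mathcal{O}(e^{-2y'x})$. By \eqref{Tnorm}, $\|T(\widehat g)\|=\mathcal{O}(e^{-Ny'(\chi_0(y)-\chi_0(y'))})$.

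The matrix $T(\beta/(z+r))$ differs by $\mathcal{O}(\beta)$ in norm from the rank-one matrix with entries $\beta r^{-1}(-r)^{l-j}$, $0\le j,l<N$. The latter has norm $(1-r^{2N})e^{-2yX}$. Thus $G$ has one singular value $e^{-2yX}+o(1)$, and the others are exponentially small. It follows that $F(x,0)\to\log(1+e^{-4yX})$ locally uniformly in $X$. By Lemma \ref{lem-mass}, $|\psi(n\chi_0(y)+X,0)|^2$ converges weakly to $4y^2\operatorname{sech}^2(2yX)$, which is not zero. \qed

\section{The far-field limit of the mass density}\label{sec-mass}

The comparison rests on the following inequalities, valid for square matrices $H$ and $Y>0$:
\begin{equation}\label{submult}
\frac{1}{\det(I+Y^{-1})}\le\frac{\det(I+HYH^\dagger)}{\det(I+HH^\dagger)}\le\det(I+Y).
\end{equation}
For the upper bound, put $Z:=I+Y$ and note that
\[
\det(I+HYH^\dagger)\le\det(I+HZH^\dagger)=\det Z\,\det(Z^{-1}+H^\dagger H)\le\det Z\,\det(I+H^\dagger H).
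\]
The lower bound follows on replacing $(H,Y)$ with $(HY^{1/2},Y^{-1})$. In particular, for germs $f$ and $h$ with $f(0)\neq0$,
\begin{equation}\label{subadd}
-F[1/f]\le F[fh]-F[h]\le F[f].
\end{equation}

\subsection{The first moment: Proof of Theorem \ref{thm-moment}}
By \eqref{Fint}, $\mathfrak{m}=F[f]+F[1/f]$. Inserting \eqref{inverse} and \eqref{product} gives the identity in \eqref{moment}, and the inequality follows from $|c_{11}c_{12}|\le\frac12$. Equality forces $\mathcal{E}=0$ and $|c_{11}|=|c_{12}|$. Then $f$ may be taken to be a unimodular constant, and $\psi=f^*\psi_\circ$.

By \eqref{subadd} with $h=e^{2i\theta}$, the function $F-F_\circ$ takes all its values in one interval of length $\mathfrak{m}$. Subtracting the midpoint of that interval and integrating by parts twice proves \eqref{global}. \qed

\subsection{Concentration implies convergence: Proof of \eqref{weak} and Theorem \ref{thm-main}(b)}
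A small amount of distant mass can make $\mathfrak{m}$ arbitrarily large. We therefore need a version of \eqref{subadd} that involves only $\eps$.

\begin{lemma}\label{lem-compare}
Let $R\ge1$. There is a number $E$, depending only on $f$, $N$, and $R$, such that
\[
\left|F[fh]-F[h]-E\right|\le CRN^2\eps
\]
for every germ $h$ with $\|T(h)^{\pm1}\|\le e^{RN}$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
On $|z|=\frac13$ we have $\Im\lambda\ge\frac12$, so \eqref{Tnorm} gives $\|T(e^{6iN\lambda})\|\le3^Ne^{-3N}\le e^{-N}$. Hence the singular values of $G$ at $(x,t)=(3N,0)$ are at most $e^{-N}s_j$. By \eqref{Fint},
\begin{align*}
\int_0^\infty\min(x,3N)|\psi(x,0)|^2dx&=F(0,0)-F(3N,0)\\
&\ge\sum_j\log\frac{1+s_j^2}{1+e^{-2N}s_j^2}\ge2\sum_j\min(\log^+s_j,N)-N\log2 .
\end{align*}
The same argument with $1/f$ treats $x<0$. Adding the two estimates gives
\begin{equation}\label{truncated}
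\sum_j\min(|\log s_j|,N)\le\tfrac32N^2\eps .
\end{equation}

Let $Y:=T(f)T(f)^\dagger$, $H:=T(h)$, and $\Lambda:=e^{2RN}$, so that $F[fh]=\log\det(I+HYH^\dagger)$. Define $Y_1:=\max(Y,\Lambda^{-1})$ and $Y_2:=\min(Y_1,\Lambda)$ by the spectral theorem. Because $HH^\dagger\le\Lambda$ and $H^\dagger H\ge\Lambda^{-1}$,
\begin{gather*}
I+HYH^\dagger\le I+HY_1H^\dagger\le2(I+HYH^\dagger),\\
Y_1^{-1}+H^\dagger H\le Y_2^{-1}+H^\dagger H\le2(Y_1^{-1}+H^\dagger H).
\end{gather*}
Also $\det(I+HY_mH^\dagger)=\det Y_m\det(Y_m^{-1}+H^\dagger H)$ for $m=1,2$. With $E:=\log\det(Y_1Y_2^{-1})$ we conclude that
\[
\left|F[fh]-E-\log\det(I+HY_2H^\dagger)\right|\le2N\log2 .
\]
By \eqref{submult}, $\log\det(I+HY_2H^\dagger)$ differs from $F[h]$ by at most
\[
\max_\pm\log\det(I+Y_2^{\pm1})\le N\log2+2\sum_j\min(|\log s_j|,RN).
\]
The lemma follows from \eqref{truncated} and $N\le N^2\eps$.
\end{proof}

By \eqref{Tnorm} on a fixed small circle, a single $R$ serves for all the germs $h=e^{2i\theta}b^j$ with $(\chi,\tau)$ in a given compact set, $b$ fixed, and $|j|\le N$. Taking $j=0$, the integral in \eqref{weak} equals
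\[
n^{-2}\int_\mathbb{R}\Xi_{\chi\chi}\,\left(F(n\chi,n\tau)-F_\circ(n\chi,n\tau)-E\right)d\chi=\mathcal{O}(\eps).
\]
This proves \eqref{weak}, and with it the sufficiency of concentration in part (a).

For part (b), choose $\Xi\ge0$ supported in $\mathcal{Z}\cup\mathcal{A}$ and equal to $1$ on $K$. On its support $|\psi_\circ|^2=\mathcal{O}(N^{-1})$ by \eqref{known} and Theorem \ref{thm-zero}(a), so \eqref{weak} gives the result. \qed

\subsection{Convergence implies concentration: End of the proof of Theorem \ref{thm-main}(a)}
For $0<|\tau|\le\frac18$, apply \eqref{Tnorm} with $r=1-|\tau|^{1/3}$. On that circle $|\lambda|\le2|\tau|^{-1/3}$, so $\|T(e^{\pm2i\lambda^2t})\|\le e^{6N|\tau|^{1/3}}$. By \eqref{subadd}, every soliton then satisfies
\[
|F(x,t)-F(x,0)|\le\max_\pm F[e^{\pm2i\lambda^2t}]\le N\log2+12N^2|\tau|^{1/3}.
\]
For $\Xi\in C_c^\infty(\mathbb{R})$ let $I_N(\tau):=\int\Xi(\chi)(|\psi|^2-|\psi_\circ|^2)(n\chi,n\tau)\,d\chi$. Two integrations by parts give
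\[
|I_N(\tau)-I_N(0)|\le C\left(|\tau|^{1/3}+N^{-1}\right).
\]
If $I_N\to0$ in the sense of distributions, it follows that $I_N(0)\to0$. By \eqref{moment}, the measures $|\psi_\circ(n\chi,0)|^2d\chi$ converge weakly to a point mass of weight $8$ at the origin. Hence so do the measures $|\psi(n\chi,0)|^2d\chi$. These have total mass $8$, so the sequence is concentrating. \qed

\section{Analysis in the non-oscillatory region}\label{sec-plane}

We now prove Theorem \ref{thm-main}(c). We first show that, at one well-chosen point $\zeta$, the Jost solutions of $\psi$ and $\psi_\circ$ have the same size to leading exponential order. We then express the deviation from a plane wave through $|\psi|^2$ and derivatives of that size.

For a nonzero solution $\boldsymbol\phi$ of \eqref{lax} at $\lambda=\alpha+i\eta$, define
\[
\ell:=\log|\boldsymbol\phi|^2,\qquad\nu:=\frac{|\phi_2|^2-|\phi_1|^2}{|\boldsymbol\phi|^2},\qquad p:=\frac{2\phi_1\phi_2^*}{|\boldsymbol\phi|^2},
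\]
so that $\nu^2+|p|^2=1$. Direct differentiation gives
\begin{align}
\ell_x&=-2\eta\nu, & \ell_t&=-4\alpha\eta\nu-2\eta\,\Im(\psi p^*),\label{ell}\\
\nu_x&=-2\eta|p|^2-2\Re(\psi p^*), & p_x&=-2i\alpha p+2\nu(\psi+\eta p).\label{nup}
\end{align}

Choose $\Xi\in C_c^\infty(\mathcal{N})$ with $\Xi\ge0$ and $\Xi=1$ near $K$. Fix $\delta>0$ so small that the sets
\[
K_m:=\{(\chi+s,\tau):(\chi,\tau)\in\operatorname{supp}\Xi,\ |s|\le2m\delta\},\qquad m=0,1,2,
\]
lie in $\mathcal{N}$. A displacement of $2\delta$ in $\chi$ is a displacement of $\delta N$ in $x$. By \eqref{known} there is an $N$-independent bound $A$ for $|\psi_\circ|$ on $K_2$, which we take to bound $\rho$ as well. Fix $\zeta=\alpha+i\eta$ with
\begin{equation}\label{zeta}
\eta=3A,\qquad\alpha^2>5/\delta,\qquad\alpha+\tfrac12k\ge2\eta\ \text{ on }K_2 .
\end{equation}
Let $b$ be the corresponding Blaschke factor.

\subsection{The size of the Jost solutions}

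\begin{lemma}\label{lem-cone}
If $(\chi,\tau)\in K_1$, $\Im\lambda\ge2A$, and $|\lambda-i|^2>5/\delta$, then the entries of $\bW_\circ$ satisfy $|W_{12}|\le\frac12|W_{22}|$ and $|W_{21}|\le\frac12|W_{11}|$.
\end{lemma}

\begin{proof}
The matrix $\bW_\circ$ is a contraction with determinant $z^N$. Each of its columns therefore satisfies
\begin{equation}\label{apriori}
0\ge\log|\bw_m|^2\ge N\log|z|^2\ge-\frac{4N\Im\lambda}{|\lambda-i|^2}>-\frac45\delta N\,\Im\lambda .
\end{equation}
By \eqref{nup}, any solution of the Lax pair for $\psi_\circ$ has $\nu_x<0$ at points of $K_2$ where $\nu=\pm\frac35$.

For $\boldsymbol\phi=\bw_2e^{i\theta}$, the first claim says that $\nu\ge\frac35$. If it fails at $x$, then $\nu<\frac35$ throughout $[x,x+\delta N]$. On that interval \eqref{ell} gives $\partial_x\log|\bw_2|^2=2(1-\nu)\Im\lambda>\frac45\Im\lambda$, contradicting \eqref{apriori}.

For $\boldsymbol\phi=\bw_1e^{-i\theta}$, the second claim says that $\nu\le-\frac35$. If it fails at $x$, then $\nu>-\frac35$ throughout $[x-\delta N,x]$. There $\partial_x\log|\bw_1|^2=-2(1+\nu)\Im\lambda<-\frac45\Im\lambda$, which again contradicts \eqref{apriori}.
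\end{proof}

From here on, $\ell$, $\nu$, and $p$ refer to $\boldsymbol\phi=\bw_2e^{i\theta}$ at $\lambda=\zeta$.

\begin{lemma}\label{lem-size}
Uniformly on $K_0$, $|\ell-\ell_\circ|\le CN\eps^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{zeta}, Lemma \ref{lem-cone} applies on a fixed disk $\{|b|\le r\}$ with $0<r<1$. Let $\omega:=\log|W_{\circ,22}(\zeta)|^2$. In the first formula of Lemma \ref{lem-shift} for $g_\circ=e^{2i\theta}$, factor out $T_j^b(W_{\circ,22})$. The analogue of \eqref{Tnorm} bounds $\|T_j^b(W_{\circ,12}/W_{\circ,22})\|$ by $r^{-j}$. Treat the second formula in the same way, using $|\det\bW_\circ|\ge\frac34|W_{\circ,11}W_{\circ,22}|$. The result is
\[
F[g_\circ b^{\pm j}]-F[g_\circ]\le\pm j\omega+Cj^2,\qquad j\ge1 .
\]
Lemma \ref{lem-compare} transfers this to $g$, and the number $E$ cancels:
\[
F[gb^{\pm j}]-F[g]\le\pm j\omega+Cj^2+CN^2\eps,\qquad1\le j\le N.
\]
By the convexity in Lemma \ref{lem-shift},
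\[
\frac{F[g]-F[gb^{-j}]}j\le\log|\bw_2(\zeta)|^2\le\frac{F[gb^j]-F[g]}j .
\]
Since $N^{-1}\le\eps\le5$, we may take $j=\lceil N(\eps/5)^{1/2}\rceil$. This gives $\log|\bw_2(\zeta)|^2=\omega+\mathcal{O}(N\eps^{1/2})$. Finally, $\log|\bw_{\circ,2}(\zeta)|^2=\omega+\mathcal{O}(1)$ by Lemma \ref{lem-cone}.
\end{proof}

\subsection{A sum-of-squares identity}
On $K_2$, let $q(\chi,\tau)$ be the root with $|q|<1$ of
\[
q+q^{-1}=i(k+2\zeta)/\rho .
\]
The right-hand side has modulus at least $6$, so $q$ is well defined and smooth. Put
\[
\nu_0:=\frac{1-|q|^2}{1+|q|^2},\qquad\gamma:=\frac\rho2\left(q^{-1}+q^*\right).
\]
Taking real and imaginary parts of the equation for $q$ shows that
\begin{equation}\label{gamma}
\gamma=-\eta+i\kappa,\qquad\kappa=\frac{\alpha+\frac12k}{\nu_0}\ge2\eta,\qquad|\gamma|^2(1-\nu_0^2)=\rho^2 .
\end{equation}
We measure the deviation from a plane wave by
\[
\Delta:=|\psi-\gamma p|^2+(\kappa^2-\eta^2)(\nu-\nu_0)^2 .
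\]
Both terms are nonnegative, since $\kappa^2-\eta^2\ge3\eta^2$. This is the reason for the last condition in \eqref{zeta}. The first square expands as
\[
|\psi|^2+(\kappa^2+\eta^2)|p|^2+2\eta\,\Re(\psi p^*)-2\kappa\,\Im(\psi p^*).
\]
Eliminate $\Re(\psi p^*)$ by \eqref{nup} and use $|p|^2=1-\nu^2$. The terms quadratic in $\nu$ cancel, and \eqref{ell} gives
\begin{equation}\label{key}
\Delta=|\psi|^2+(\kappa^2-\eta^2)\left(1+\nu_0^2+\frac{\nu_0}\eta\ell_x\right)+\frac\kappa\eta\left(\ell_t-2\alpha\ell_x\right)-\eta\nu_x .
\end{equation}
The right-hand side is affine in $|\psi|^2$, $\ell_x$, $\ell_t$, and $\nu_x$, all of which we control weakly.

\begin{lemma}\label{lem-reference}
Uniformly on $K_0$, $\Delta_\circ=\mathcal{O}(N^{-1})$.
\end{lemma}

\begin{proof}
The ratio $\mu:=W_{\circ,12}(\zeta)/W_{\circ,22}(\zeta)$ satisfies $|\mu|\le\frac12$ on $K_1$ and
\[
\mu_x=-2i\zeta\mu+\psi_\circ+\psi_\circ^*\mu^2 .
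\]
By \eqref{known} and the definition of $q$, the function $\mu_0:=qe^{i(n\Theta+\Theta_0)}$ solves this equation up to an error $\mathcal{O}(n^{-1/2})$. Hence
\[
(\mu-\mu_0)_x=\left(-2i\zeta+\psi_\circ^*(\mu+\mu_0)\right)(\mu-\mu_0)+\mathcal{O}(n^{-1/2}).
\]
The coefficient has real part at least $2\eta-\frac32A\ge\eta$. Integrating backward from $x+\delta N$ gives $\mu=\mu_0+\mathcal{O}(n^{-1/2})$ on $K_0$. Now $p_\circ=2\mu/(1+|\mu|^2)$ and $\nu_\circ=(1-|\mu|^2)/(1+|\mu|^2)$. Therefore $\psi_\circ-\gamma p_\circ$ and $\nu_\circ-\nu_0$ are both $\mathcal{O}(n^{-1/2})$.
\end{proof}

\subsection{Convergence to the plane wave: Proof of Theorem \ref{thm-main}(c)}
Subtract \eqref{key} for $\psi_\circ$ from \eqref{key} for $\psi$, multiply by $\Xi$, and integrate over the $\chi\tau$-plane. The term $|\psi|^2-|\psi_\circ|^2$ contributes $\mathcal{O}(\eps)$ by \eqref{weak}. In the other terms integrate by parts, using $\partial_x=n^{-1}\partial_\chi$ and $\partial_t=n^{-1}\partial_\tau$; the coefficients are smooth and independent of $n$. By Lemma \ref{lem-size} and $|\nu-\nu_\circ|\le2$, these terms contribute $\mathcal{O}(\eps^{1/2})$. Together with Lemma \ref{lem-reference}, this shows that
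\begin{equation}\label{small}
\iint\Xi\,\Delta\,d\chi\,d\tau\le C\eps^{1/2}.
\end{equation}

By \eqref{gamma} and \eqref{nup},
\[
|\gamma p|^2-\rho^2=|\gamma|^2(\nu_0^2-\nu^2),\qquad p_x-ikp=2\nu(\psi-\gamma p)+2i\kappa(\nu-\nu_0)p .
\]
Since $\rho$ is bounded below on $K_0$, it follows that
\begin{equation}\label{three}
|\psi-\gamma p|+\big||\gamma p|-\rho\big|+|p_x-ikp|\le C\Delta^{1/2}.
\end{equation}
The first two terms and \eqref{small} give \eqref{modulus}.

Now fix $(\chi,\tau)\in K$ and set $S:=n^{-2}+\int_{-L}^L\Delta(x+y,t)\,dy$. The functions $\gamma$, $\rho$, and $k$ vary by $\mathcal{O}(n^{-1})$ for $|y|\le L$, so we may freeze them at $(\chi,\tau)$. The third term in \eqref{three} gives $p(x+y,t)=p(x,t)e^{iky}+\mathcal{O}(S^{1/2})$. Averaging the second term over $y$ then gives $|\gamma p(x,t)|=\rho+\mathcal{O}(S^{1/2})$. By the first term, the inner integral in \eqref{plane} is at most $CS$ when $\vartheta=\arg(\gamma p(x,t))$. Since $\Xi=1$ near $K$, \eqref{small} gives $\iint_KS\,d\chi\,d\tau\le C\eps^{1/2}$ for large $N$. This completes the proof of Theorem \ref{thm-main}. \qed

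\section{Schwartz-class backgrounds}\label{sec-background}

\subsection{The Darboux transformation}
Let $\bJ(\lambda;x,t)$ be the matrix of normalized Jost solutions of $\psi^{[0]}$. It has the following standard properties \cite{ZS}. It is analytic for $\Im\lambda>0$, continuous up to the real line, and tends to $\mathbb{I}$ as $\lambda\to\infty$. The columns of $\bJ e^{-i\theta\sigma_3}$ solve \eqref{lax} for $\psi^{[0]}$. The first column of $\bJ$ tends to $(1,0)^\tr$ as $x\to-\infty$, and the second to $(0,1)^\tr$ as $x\to+\infty$. The determinant $a(\lambda):=\det\bJ$ is independent of $x$ and $t$. By hypothesis it is nonzero at $\lambda=i$.

Given a germ $f$ with $f(0)\neq0$, define
\[
\bu:=\bJ\,(1,g)^\tr,\qquad\mathbf{D}:=\bW[\bu],\qquad\widetilde\psi:=\psi^{[0]}+4\,\partial_zD_{12}\big|_{z=1}.
\]
Near $\lambda=i$, the matrix $\mathbf{D}\bJ e^{-i\theta\sigma_3}$ has the form \eqref{factor} with $\mathbf{A}$ analytic and invertible. The dressing argument then shows that $\widetilde\psi$ solves \eqref{nls} and that the columns of $\mathbf{D}\bJ e^{-i\theta\sigma_3}$ solve its Lax pair. This is the solution $\widetilde\psi^{[N]}$ of Theorem \ref{thm-background}. We compare it with the soliton $\psi$ that has the same $f$.

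\subsection{Comparison with the zero background: Proof of Theorem \ref{thm-background}}
By \eqref{ell}, the length of the first column of $\bJ$ is nonincreasing in $x$, and that of the second is nondecreasing. Both are therefore at most $1$, and $\|\bJ\|=\|\operatorname{adj}\bJ\|\le\sqrt2$.

Multiplying a vector germ by an analytic matrix of norm at most $\sqrt2$ in the unit disk replaces $\Gamma$ with a matrix bounded by $2\Gamma$, because the associated block Toeplitz matrix also has norm at most $\sqrt2$. Apply this to $\bJ\,(1,g)^\tr=\bu$ and to $(\operatorname{adj}\bJ)\bu=a\,(1,g)^\tr$. We obtain
\begin{equation}\label{Ftilde}
\widetilde F:=F[\bu]=F+\mathcal{O}(N)\quad\text{uniformly in }(x,t).
\end{equation}

The components of $\bu$ satisfy $\partial_xu_1=\psi^{[0]}u_2$ and $\partial_xu_2=2i\lambda u_2-\psi^{[0]*}u_1$. The terms containing $\psi^{[0]}$ cancel in $\Gamma_x$. As in Lemma \ref{lem-mass}, we get
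\[
\widetilde F_x=-4\langle\Pi_{22}\mathsf{e},\mathsf{e}\rangle=-4\,\partial_zD_{22}\big|_{z=1}\in[-4N,0].
\]
The two Lax pairs give $\partial_xD_{22}=-\widetilde\psi^*D_{12}-\psi^{[0]}D_{21}$. Since $\partial_z\mathbf{D}|_{z=1}$ is a sum of orthogonal projections, it is Hermitian, and hence
\[
\widetilde F_{xx}=\widetilde\psi^*(\widetilde\psi-\psi^{[0]})+\psi^{[0]}(\widetilde\psi-\psi^{[0]})^*=|\widetilde\psi|^2-|\psi^{[0]}|^2 .
\]
By \eqref{Ftilde} and conservation of the mass of $\psi^{[0]}$, replacing $\psi$ with $\widetilde\psi$ changes the integral in \eqref{weak} by $\mathcal{O}(N^{-1})$.

Because $\widetilde F_x$ is bounded, $\widetilde\psi$ has finite mass. So $(\widetilde F-F)_x$ has limits as $x\to\pm\infty$, and they vanish by \eqref{Ftilde}. Writing $\min(|x|,N)=N-\max(N-|x|,0)$ and integrating by parts, we see that the replacement also changes $\eps$ by $\mathcal{O}(N^{-1})$. Both versions of $\eps$ are at least $N^{-1}$, so they are comparable. Parts (a) and (b) follow.

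For part (c), increase $\alpha$ if necessary so that $a(\zeta)\ne0$. By \eqref{factor}, the matrix $\mathbf{D}\bJ\bW^{-1}$ is analytic in the upper half-plane. It tends to $\mathbb{I}$ at infinity and has determinant $a$. Its norm is at most $\sqrt2$ on the real line, and hence throughout the half-plane. At $\lambda=\zeta$ its singular values thus lie between $|a(\zeta)|/\sqrt2$ and $\sqrt2$. Consequently the second column of $\mathbf{D}\bJ e^{-i\theta\sigma_3}$ at $\lambda=\zeta$ has $\widetilde\ell=\ell+\mathcal{O}(1)$, and Lemma \ref{lem-size} holds for $\widetilde\ell$. The proof of Theorem \ref{thm-main}(c) used $\psi$ only through the Lax pair, \eqref{weak}, and Lemma \ref{lem-size}. It therefore applies to $\widetilde\psi$. \qed

\end{document}
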